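# An elementary proof of the Fill–Kapur limit laws for uniform *m*-ary search trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fill and Kapur found the limit laws of additive functionals of a uniformly random $m$-ary search tree, for the tolls $n^\alpha$ ($\alpha>0$) and for the shape functional, the space requirement and the number of leaves. We prove all of these laws, with convergence of all moments, without singularity analysis, polylogarithms or Hadamard products. Two Riemann-sum estimates and one induction handle every $\alpha>0$, including the critical value $\alpha=1/2$. The three Gaussian laws follow by applying the same induction to the conditional variance of a martingale.

## 1. The theorems

Fix $m\ge2$. We give a tree with $n$ keys the *size* $N=n+1$. There is exactly one tree of each size $1\le N<m$. We call these trees *terminal*; size $1$ is the empty tree. A tree of size $N\ge m$ consists of a root and an ordered list of $m$ trees whose sizes add up to $N$.

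Given a real *toll* $(b_N)_{N\ge1}$, the *additive functional* is the sum of $b_{\text{size}}$ over all subtrees in this decomposition, including the whole tree and the terminal ones. Thus $b_1,\dots,b_{m-1}$ are the initial values. Let $X_N$ be the functional of a uniform tree of size $N$, and let $\mu_N=\mathbb EX_N$.

Let $\rho>0$ solve $\rho+\dots+\rho^{m-1}=(m-1)m^{-m/(m-1)}$, and put
$$t_N=m^{1/(m-1)}\rho^N\cdot\#\{\text{trees of size }N\},$$
$$\alpha^*=\frac{\sum_{k=1}^{m-1}k\rho^k}{\sum_{k=1}^{m-1}\rho^k}=m-\frac{m^{m/(m-1)}-1}{\rho^{-1}-1},$$
$$\sigma=(m-1)\sqrt{\alpha^*/m},\qquad \lambda=\frac{m-1}{\sigma^2},\qquad \kappa=\frac1{\sigma\sqrt{2\pi}}.$$

The limiting moments obey a recursion with parameters $\beta>1/2$ and $c,h\in\mathbb R$. Set $M_0=1$ and, for $s\ge2$,
$$M_s=\frac{\Gamma(s\beta-1)}{\Gamma(s\beta-\frac12)}\Biggl[\frac{cs}{\sqrt2}M_{s-1}+\frac1{4\sqrt\pi}\sum_{\substack{i+j+k=s\\ i,j<s}}\binom{s}{i,j,k}M_iM_j\,h^kJ_{ijk}\Biggr].\tag{1}$$
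Here $0^0=1$ and
$$J_{ijk}=\int_0^1x^{i\beta-3/2}(1-x)^{j\beta-3/2}H(x)^k\,dx,\qquad H(x)=x\ln x+(1-x)\ln(1-x).$$
If $h=0$, only the terms with $k=0$ remain, and $J_{ij0}=\Gamma(i\beta-\frac12)\Gamma(j\beta-\frac12)/\Gamma(s\beta-1)$.

**Theorem A** ([FK05, Theorems 4.5 and 4.6]). *Let $\alpha>0$ and $\beta=\alpha+\frac12$. Let $b_N=(N-1)^\alpha$ for $N\ge m$, with arbitrary initial values. With $\gamma$ denoting Euler's constant, put*
$$a_N=\begin{cases}0,&\alpha>\frac12,\\[2pt] \lambda N\sum_{k\ge1}b_kt_k,&\alpha<\frac12,\\[2pt] \kappa N(\ln N+\gamma+2\ln2)+N\sum_{k\ge1}\bigl(\lambda b_kt_k-\kappa/k\bigr),&\alpha=\frac12.\end{cases}$$
*Then $\sigma(X_N-a_N)/N^\beta$ converges, in law and with all moments, to the unique distribution whose moments satisfy (1) with $c=1$ and*

- *$h=0$ and $M_1=\Gamma(\alpha-\frac12)/(\sqrt2\,\Gamma(\alpha))$, if $\alpha\ne\frac12$;*
- *$h=1/\sqrt{2\pi}$ and $M_1=0$, if $\alpha=\frac12$.*

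**Theorem B** (containing [FK05, Theorems 5.2, 6.2 and 7.2]). *Let $b_N=A\ln N+B+O(1/N)$ and $d=\lambda\sum_{k\ge1}b_kt_k$. Put $w_N=N(1+\ln N)$ if $A\neq0$, and $w_N=N$ if $A=0$. Then $(X_N-dN)/\sqrt{w_N}$ converges, in law and with all moments, to $\mathcal N(0,\Sigma^2)$ for some $\Sigma\ge0$. If $A\ne0$, then $\Sigma^2=4(1-\ln2)A^2/\sigma^2$.*

*In particular, write $\xi_k=b_k-dk$ and $\Delta=\sum_{k<m}t_k\xi_k^2$. Then:*

1. *For the shape functional ($b_N=\ln\binom{N-1}{m-1}$ for $N\ge m$, and $0$ otherwise),*
$$\Sigma^2=4m(1-\ln2)/\alpha^*.$$
2. *For the space requirement ($b_N=\mathbf 1_{N\ge2}$, with $m\ge3$),*
$$d=\lambda(1-t_1),\qquad \Sigma^2=\lambda\Bigl(\Delta-\frac1{m(m-1)}\Bigr).$$
3. *For the number of leaves ($b_N=\mathbf 1_{2\le N\le m}$),*
$$d=\rho/\alpha^*,\qquad \Sigma^2=\lambda\bigl(\Delta+(1-2md)t_m\bigr).$$

*In these three cases $\Sigma>0$, so also $(X_N-\mu_N)/\sqrt{\operatorname{Var}X_N}\to\mathcal N(0,1)$.*

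Replacing $N$ by $n$, or $1+\ln N$ by $\ln n$, in the normalizations does not affect the limits.

**Three corrections.** The statements above correct three constants in the February 2005 version of [FK05].

- Theorem 4.5 there prints the scale factor as $(m-1)(m\alpha^*)^{1/2}$. The right factor is $\sigma$, as in its proof.
- The constant $d_0(m)$ in Theorem 4.6 exceeds our series by $\kappa\sum_{k=1}^{m-2}1/k$. The first $m-2$ terms of a logarithmic series were dropped in defining $C_{1/2}$.
- The variance in Theorem 7.2 lacks the factor $1-2md$ in front of $t_m$. For $m=2$ it gives $5/16$, whereas ours gives the classical value $1/16$.

## 2. Previous proofs and what is new

Fill and Kapur treated $m=2$ in [FK04] and general $m$ in [FK05]. They use singular expansions of algebraic functions and polylogarithms, together with the singularity analysis of Hadamard products developed in [FFK]. The paper [FK05] needs six moment inductions: three for Theorem A and three for Theorem B. It takes from [FK04] both the limiting moments at $\alpha=1/2$ and the fact that the moments determine the law.

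Analogues were later proved for Dyck paths [CES] and for Galton–Watson trees conditioned on their number of vertices [FJ, FJW]. These papers also derive their moment recursions by singularity analysis with Hadamard products, as does the treatment of the shape functional in [FJW]. A different approach, through continuum random trees, covers $\alpha>1/2$ for conditioned Galton–Watson trees [DDS, ADN]. I know of no earlier elementary proof of the full result, even for $m=2$.

The contribution of this paper is the proof, which simplifies four things.

- **Means.** One formula (Lemma 2), valid for every toll, replaces all the singular expansions and Hadamard products.
- **Higher moments.** One induction (Proposition 4) replaces the six. It tracks leading terms only and needs no rates of convergence.
- **The critical case and uniqueness.** The value $\alpha=1/2$ is an instance of that induction, and uniqueness follows from a comparison with Catalan numbers.
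- **Gaussian laws.** These need no further moment computation. For the shape functional, the martingale's conditional variance is an additive functional with toll of order $\sqrt N$, which explains the order $N\ln N$.

Several ideas are borrowed. The method of moments, the use of $n+1$, and identity (6) appear in [FK04, FK05]. The entropy term produced by an $N\ln N$ centering is familiar from Quicksort [R] and also appears in [FK04]. Lemma 3 is a version of the splitting asymptotics in [HM]. The martingale is the one Janson [J] used for binary search trees under the permutation model. No result of these papers is assumed.

Besides calculus, Stirling's formula and Lagrange inversion, we use three textbook facts.

**(MM)** If $\mathbb EY_N^s\to M_s$ for all $s\ge1$ and $|M_s|\le C^ss!$, then exactly one law has the moments $M_s$, and $Y_N$ converges to it [B, §30].

For the other two, let $(\zeta_j)$ be a finite martingale difference sequence depending on $N$, and let $W=\sum_j\mathbb E(\zeta_j^2\mid\mathcal F_{j-1})$.

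**(CLT)** If $W\to\Sigma^2>0$ in probability and $\sum_j\mathbb E\zeta_j^4\to0$, then $\sum_j\zeta_j\to\mathcal N(0,\Sigma^2)$ in law [B, Theorem 35.12].

**(Ros)** For $p\ge2$, $\ \mathbb E|\sum_j\zeta_j|^p\le C_p\bigl(\mathbb EW^{p/2}+\sum_j\mathbb E|\zeta_j|^p\bigr)$ [HH, Theorem 2.12].

## 3. Three estimates

Put $T(z)=\sum_{N\ge1}t_Nz^N$ and $P(z)=\sum_{k<m}t_kz^k$. The definitions give
$$T=P+T^m/m,\qquad P(1)=1-1/m,\qquad P'(1)=1/\lambda.\tag{2}$$
For $N\ge m$, the sizes $N_1,\dots,N_m$ of the root's subtrees have the law
$$\mathbb P(N_1=k_1,\dots,N_m=k_m)=\frac{t_{k_1}\cdots t_{k_m}}{m\,t_N},\qquad k_1+\dots+k_m=N.\tag{3}$$
Given their sizes, these subtrees are independent and uniform. Finally, put
$$U(z)=\sum_{N\ge0}u_Nz^N=\frac1{1-T(z)^{m-1}}.$$

### Counting

**Lemma 1.** *We have*
$$u_N=\kappa N^{-1/2}\bigl(1+O(1/N)\bigr),\qquad \lambda t_N=\kappa N^{-3/2}\bigl(1+O(1/N)\bigr),\qquad \sum_Nt_N=1.$$

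*Proof.* By Lagrange inversion, the power series $y(x)$ with $y(0)=0$ and $y=x+y^m/m$ satisfies
$$\frac1{1-y^{m-1}}=y'(x)=\sum_{j\ge0}\binom{mj}{j}m^{-j}x^{(m-1)j}.$$
Substituting $x=P(z)$ gives $U=\sum_jq_jQ^j$, where $Q=(P/P(1))^{m-1}$ and, by Stirling's formula,
$$q_j=\binom{mj}{j}m^{-j}\Bigl(1-\frac1m\Bigr)^{(m-1)j}=\frac{1+O(1/j)}{\sqrt{2\pi j(m-1)/m}}.$$

The polynomial $Q$ is a probability generating function with mean $\nu=(m-1)\alpha^*$. It either equals $z$ or has two consecutive positive coefficients. Hence the only zero of $1-Q$ in $|z|\le1$ is the simple zero at $1$. Partial fractions give
$$\sum_j\binom{j+r}{r}[z^N]Q^j=[z^N](1-Q)^{-r-1}=\frac{N^r}{r!\,\nu^{r+1}}\bigl(1+O(1/N)\bigr),\qquad r=0,1,2.$$

Put $p_j=\nu[z^N]Q^j$ and $y_j=\nu j/N$. Since $p_j=0$ unless $N/m^2\le j\le N$, the last display gives $\sum_jp_jy_j^r=1+O(1/N)$ for $r=0,1,2$. In that range of $j$,
$$y_j^{-1/2}=1-\tfrac12(y_j-1)+O\bigl((y_j-1)^2\bigr).$$
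Therefore $\sum_jp_jy_j^{-1/2}=1+O(1/N)$. As $q_j=\nu\kappa(Ny_j)^{-1/2}(1+O(1/N))$, the estimate for $u_N$ follows.

Differentiating (2) gives $T'=P'U$, that is, $Nt_N=\sum_{k<m}kt_ku_{N-k}$. This gives the estimate for $t_N$. So $T(1)$ is finite and solves $y-y^m/m=1-1/m$, whose only positive root is $1$. ∎

### The mean, for every toll

For $0<x<1$ define
$$g(x)=\frac{(1-x)^{-1/2}-1}{x^{3/2}}=\frac1{\sqrt{x(1-x)}\,\bigl(1+\sqrt{1-x}\bigr)}.$$

**Lemma 2.** *For every toll,*
$$\mu_N=\lambda N\sum_{k\le N}b_kt_k+\kappa\sqrt N\int_0^1b_{\lceil Nx\rceil}\,g(x)\,dx+O\Bigl(\max_{k\le N}|b_k|\Bigr).\tag{4}$$

*Proof.* The means are the unique solution of
$$\mu_N=b_N+\mathbf 1_{N\ge m}\,\mathbb E\sum_i\mu_{N_i}.\tag{5}$$
Multiply by $t_Nz^N$, sum over $N$, and use (3). This gives
$$\sum_Nt_N\mu_Nz^N=U(z)\sum_kb_kt_kz^k,\tag{6}$$
so $\mu_N=\sum_{k\le N}b_kG_k$ with $G_k=t_ku_{N-k}/t_N$.

For $k<N$ put $x=k/N$ and
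$$\varepsilon_k=\Bigl(\frac{N}{k(N-k)}\Bigr)^{3/2}=\Bigl(\frac1k+\frac1{N-k}\Bigr)^{3/2}.$$
By Lemma 1 and the identity $(1-x)^{-1/2}=1+x^{3/2}g(x)$,
$$G_k=\lambda Nt_k(1-x)^{-1/2}+O(\varepsilon_k)=\lambda Nt_k+\kappa N^{-1/2}g(x)+O(\varepsilon_k).$$
The second equality uses $N^{-1/2}g(x)/k\le\varepsilon_k$. Since $g'(x)=O\bigl((x(1-x))^{-3/2}\bigr)$, we get, for $1<k<N$,
$$G_k=\lambda Nt_k+\kappa\sqrt N\int_{(k-1)/N}^{k/N}g+O(\varepsilon_k).$$
For $k=1$ and $k=N$ this holds with error $O(1)$, because $N^{-1/2}g(1/N)$, $G_N=1$, $Nt_N$ and the two integral terms are bounded. Finally, $\sum_{k<N}\varepsilon_k=O(1)$. ∎

To evaluate (4) we use
$$I(\alpha):=\int_0^1x^\alpha g(x)\,dx=\frac{\sqrt\pi\,\Gamma(\alpha-\frac12)}{\Gamma(\alpha)}-\frac1{\alpha-\frac12}.\tag{7}$$
For $\alpha>1/2$ this is Euler's beta integral. It extends to $\alpha>-1/2$ because both sides are analytic there, the singularity at $1/2$ being removable. In particular $I(0)=2$ and $I'(0)=4-2\pi$. The substitution $x=1-y^2$ gives $I(\frac12)=2\ln2$.

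Write $L_N=1+\ln N$, and suppose that $b_N=(c+o(1))N^\alpha L_N^q$ with $\alpha>0$ and $q\ge0$. Dominated convergence in (4) gives
$$\mu_N=\lambda N\sum_{k\le N}b_kt_k+\bigl(c\kappa I(\alpha)+o(1)\bigr)N^{\alpha+1/2}L_N^q.\tag{8}$$
If $\alpha>1/2$, the first term is $\bigl(c\kappa/(\alpha-\frac12)+o(1)\bigr)N^{\alpha+1/2}L_N^q$ by Lemma 1. Hence
$$\frac{\sigma\mu_N}{N^{\alpha+1/2}L_N^q}\longrightarrow c\,\frac{\Gamma(\alpha-\frac12)}{\sqrt2\,\Gamma(\alpha)}\qquad(\alpha>\tfrac12).\tag{9}$$

### One split

**Lemma 3.** *Let $f_N(k_1,\dots,k_m)$ be a symmetric function of positive integers with sum $N$, and let $K$ be its second largest argument. Suppose that*

- *$|f_N|\le C(K/N)^\theta$ for some $\theta>1/2$;*
- *$f_N(k_1,\dots,k_m)\to f(x)$ whenever $N\to\infty$ and $k_1/N\to x\in(0,1)$, with $k_3,\dots,k_m$ fixed.*

*Then*
$$\sqrt N\;\mathbb Ef_N(N_1,\dots,N_m)\longrightarrow\frac\sigma{2\sqrt{2\pi}}\int_0^1\frac{f(x)\,dx}{(x(1-x))^{3/2}}.$$

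*Proof.* We may assume $\theta\le1$. Rank the arguments in decreasing order, breaking ties uniformly at random. Let $\chi(k_1,\dots,k_m)$ be the probability that $k_2$ is ranked first and $k_1$ second. By symmetry, $\mathbb Ef_N=m(m-1)\,\mathbb E[\chi f_N]$. So by (3),
$$\sqrt N\,\mathbb Ef_N=(m-1)\sum_{k_3,\dots,k_m\ge1}t_{k_3}\cdots t_{k_m}\int_0^{1/2}N^{3/2}t_{k_1}\frac{t_{k_2}}{t_N}\,\chi f_N\,dx.$$
Here $k_1=\lceil Nx\rceil$ and $k_2=N-\sum_{i\ne2}k_i$, and the integrand is $0$ if $k_2<1$. For $m=2$ there is no outer sum.

Where $\chi>0$, we have $k_2\ge N/m$ and $K=k_1$. By Lemma 1 the integrand is therefore $O(x^{\theta-3/2})$, uniformly in all variables. For fixed $x<1/2$ and fixed $k_3,\dots,k_m$, it tends to $(\kappa/\lambda)f(x)(x(1-x))^{-3/2}$. Since $\sum_kt_k=1$, dominated convergence applies. To finish, note that $(m-1)\kappa/\lambda=\sigma/\sqrt{2\pi}$ and $f(x)=f(1-x)$. ∎

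## 4. The induction, and the proof of Theorem A

The next proposition says that if the normalized mean converges, then so do all the moments.

**Proposition 4.** *Let $w_N=N^\beta L_N^q$ with $\beta>1/2$ and $q\ge0$. Let $h\in\mathbb R$, with $h=0$ unless $w_N=N$. Suppose that $b_N=(c+o(1))w_N/\sqrt N$, and put*
$$Y_N=\frac{\sigma X_N-hN\ln N}{w_N}.$$
*If $\mathbb EY_N\to M_1$, then $\mathbb EY_N^s\to M_s$ for every $s$, with $M_s$ given by (1). Moreover, $Y_N$ converges in law to the unique distribution with these moments.*

*Proof.* Let $N\ge m$, $x_i=N_i/N$ and $\delta_N=\sigma b_N/w_N$. Additivity reads
$$Y_N-\delta_N=\sum_{i=1}^m\frac{w_{N_i}}{w_N}Y^{(i)}+h\sum_{i=1}^mx_i\ln x_i.\tag{10}$$
Given the sizes, the $Y^{(i)}$ are independent and distributed as $Y_{N_i}$. Let $s\ge2$, assume that the moments of order below $s$ converge as claimed, and put $y_N=w_N^s\,\mathbb EY_N^s$. We take $s$th moments in (10).

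*Left side.* Since $\delta_N=(\sigma c+o(1))N^{-1/2}$, the binomial theorem gives
$$\frac{y_N}{w_N^s}-\frac{\sigma csM_{s-1}+o(1)}{\sqrt N}.$$

*Right side.* Condition on the sizes and expand. The pure $s$th powers of the first $m$ summands contribute $\sum_iy_{N_i}/w_N^s$. Let $f_N(N_1,\dots,N_m)$ be the sum of the remaining terms.

These terms involve only moments of order below $s$, so all their factors are bounded. Each term contains either two ratios $w_{N_i}/w_N\le x_i^\beta$ with different indices, or the factor $\sum_ix_i\ln x_i$. That factor is $O((K/N)^{3/4})$: use $|x\ln x|\le1-x$ for the largest $x_i$, and $|x\ln x|=O(x^{3/4})$ for the others. So Lemma 3 applies, with $\theta=\min(\beta,\frac34)$ and
$$f(x)=\sum_{\substack{i+j+k=s\\ i,j<s}}\binom s{i,j,k}M_iM_j\,x^{i\beta}(1-x)^{j\beta}\bigl(hH(x)\bigr)^k.$$

*Equating the two sides* gives $y_N=r_N+\mathbb E\sum_iy_{N_i}$, where
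$$r_N=(\sigma R+o(1))\frac{w_N^s}{\sqrt N},\qquad R=csM_{s-1}+\frac1{2\sqrt{2\pi}}\int_0^1\frac{f(x)\,dx}{(x(1-x))^{3/2}}.$$
With $r_N=y_N$ for $N<m$, this is recurrence (5) for the toll $(r_N)$. Its exponent $s\beta-\frac12$ exceeds $\frac12$, so (9) gives
$$\mathbb EY_N^s\longrightarrow R\,\frac{\Gamma(s\beta-1)}{\sqrt2\,\Gamma(s\beta-\frac12)}.$$
This is (1), and the induction is complete.

*Uniqueness.* The integrals in (1) are uniformly bounded. Indeed, if $k\ge1$ then $|J_{ijk}|\le\int_0^1|H(x)|(x(1-x))^{-3/2}dx$, because $|H|\le1$. If $k=0$, then $i,j\ge1$ and $J_{ij0}\le J_{110}$. The gamma ratio in (1) and $|h|^k/k!$ are also bounded.

Put $e_s=\sum_{i\le s}|M_i|/i!\ge1$. For $s\ge2$, (1) now gives
$$e_s-e_{s-1}\le C\sum_{\substack{i+j\le s\\ i,j<s}}\frac{|M_i|}{i!}\,\frac{|M_j|}{j!}\le C\sum_{l=1}^{s-1}e_le_{s-l}.$$
Hence $e_s\le(C+1)\sum_{l=1}^{s-1}e_le_{s-l}$. Comparison with the Catalan recurrence gives $e_s\le(4(C+1)e_1)^s$, so (MM) applies. ∎

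The size $N$ is itself an additive functional, with toll $k\mathbf 1_{k<m}$. Subtracting a multiple of $N$ from $X_N$ therefore changes only the initial values.

**Proof of Theorem A.** Subtract the linear part of $a_N$ from $X_N$, and apply Proposition 4 with $w_N=N^\beta$, $c=1$ and the stated $h$. It remains to check that $\sigma(\mu_N-a_N)/N^\beta\to M_1$.

- For $\alpha>1/2$, this is (9).
- For $\alpha<1/2$, Lemma 1 gives $\lambda N\sum_{k\le N}b_kt_k=a_N+\bigl(\kappa/(\alpha-\frac12)+o(1)\bigr)N^\beta$. Now use (8) and (7).
- For $\alpha=1/2$, Lemma 1 gives $\lambda b_kt_k-\kappa/k=O(k^{-2})$. Also $\sum_{k\le N}1/k=\ln N+\gamma+o(1)$ and $I(\frac12)=2\ln2$. So (8) reads $\mu_N=a_N+o(N)$. ∎

## 5. Proof of Theorem B

### Step 1: the mean

We claim that
$$\mu_N=dN-2\pi\kappa A\sqrt N+O(1+|A|\ln N).\tag{11}$$
Put $\ell=A\ln N+B$. By Lemma 1, the first term of (4) is
$$dN-\kappa\sqrt N\int_1^\infty(\ell+A\ln x)x^{-3/2}dx+o(1)=dN-\kappa\sqrt N\,(2\ell+4A)+o(1).$$

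For the second term, write $b_{\lceil Nx\rceil}=\ell+A\ln x+\eta(Nx)$, where $\eta(y)=b_{\lceil y\rceil}-A\ln y-B$. We have $\eta(y)=O(1/y)$ for $y\ge1$ and $\eta(y)=O(1+|\ln y|)$ for $y<1$. Splitting the integral at $x=1/2$ gives
$$\sqrt N\int_0^1|\eta(Nx)|\,g(x)\,dx\le C\int_0^\infty|\eta(y)|\,y^{-1/2}dy+O(N^{-1/2})=O(1).$$
So the second term of (4) is
$$\kappa\sqrt N\bigl(\ell I(0)+AI'(0)\bigr)+O(1)=\kappa\sqrt N\,(2\ell+4A-2\pi A)+O(1).$$
Adding the two terms proves (11).

### Step 2: one increment

For $N\ge m$ put
$$D_N=b_N+\sum_i\mu_{N_i}-\mu_N,$$
and put $D_N=0$ for $N<m$. Then $\mathbb ED_N=0$ by (5). Let $v_N=\mathbb ED_N^2$.

If $A=0$, then (11) shows that the $D_N$ are uniformly bounded.

If $A\ne0$, then (11) gives
$$D_N=-2\pi\kappa A\sqrt N\,\varphi+O(\ln N),\qquad 0\le\varphi:=\sum_i\sqrt{N_i/N}-1\le(m-1)\sqrt{K/N}.$$
Lemma 3 applies to $\varphi^p$ for every $p\ge2$. Thus $\sqrt N\varphi$ has $L^p$ norm of order $N^{1/2-1/(2p)}$, and the $O(\ln N)$ term is negligible in $L^p$. The substitution $\sqrt x=2y/(1+y^2)$ gives
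$$\int_0^1\frac{(\sqrt x+\sqrt{1-x}-1)^2}{(x(1-x))^{3/2}}\,dx=4\int_0^1\frac{1+y^2}{(1+y)^2}\,dy=8(1-\ln2).$$
With $\Sigma^2=4(1-\ln2)A^2/\sigma^2$, we conclude that
$$\mathbb E|D_N|^p=O(N^{(p-1)/2}),\qquad \kappa v_N\sim\Sigma^2\sqrt N.\tag{12}$$

### Step 3: the martingale

Visit the nonterminal subtrees in depth-first order. On visiting one of size $k$, reveal the sizes $k_1,\dots,k_m$ of its root's subtrees and record the increment $b_k+\sum_i\mu_{k_i}-\mu_k$. There are at most $N$ visits; pad the sequence with zeros.

Given the past, $k$ is known and the increment has the law of $D_k$. So the increments are martingale differences, and their sum telescopes to $X_N-\mu_N$. The sum $V_N$ of their conditional variances is the additive functional with toll $(v_k)$.

By Lemma 2, $\mathbb EV_N/w_N\to\Sigma^2$. For $A\ne0$ this follows from (12) and (8). For $A=0$ the toll $(v_k)$ is bounded, and the limit is
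$$\Sigma^2:=\lambda\sum_kv_kt_k.\tag{13}$$
In both cases $v_N=o(w_N/\sqrt N)$. So Proposition 4 applies to $V_N$, with $\beta=1$ and $c=h=0$. Since $J_{110}=\pi$, recursion (1) gives $M_2=M_1^2$. Hence $V_N/w_N\to\Sigma^2$ in probability, and each moment of $V_N/w_N$ is bounded.

For $p>2$, the sum of the $p$th absolute moments of the increments is the mean of the functional with toll $\mathbb E|D_k|^p$. If $A\ne0$, this mean is $O(N^{p/2})$ by (12) and (9). If $A=0$, it is $O(N)$. In both cases it is $o(w_N^{p/2})$.

Now (CLT) gives $(X_N-\mu_N)/\sqrt{w_N}\to\mathcal N(0,\Sigma^2)$. If $\Sigma=0$, use $\operatorname{Var}X_N=\mathbb EV_N=o(w_N)$ instead. By (Ros), every moment of this normalized variable is bounded, so every moment converges. By (11) we may replace $\mu_N$ by $dN$.

### Step 4: the constants in the three examples

For the shape functional, take $A=m-1$. In the other two examples, the values of $d$ follow from $\sum_kt_k=1$ and $\sum_{k=2}^mt_k=\rho P(1)$.

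For their variances, first consider any toll that vanishes for $k>m$ and satisfies $\sum_kb_kt_k=0$. By (11), $\mu_N=O(1)$. Squaring the additive recursion shows that $\mathbb EX_N^2$ solves (5) with the bounded toll
$$r_N=b_N(2\mu_N-b_N)+\mathbf 1_{N\ge m}\,\mathbb E\sum_{i\ne j}\mu_{N_i}\mu_{N_j}.$$
So $\Sigma^2=\lambda\sum_kr_kt_k$ by Lemma 2. By (3), the last term of $r_N$ contributes $\lambda(m-1)(\sum_kt_k\mu_k)^2$. This is zero, because the right side of (6) is $O((1-z)^{-1/2})\cdot O(1-z)$ as $z\uparrow1$. Since $\mu_k=b_k$ for $k<m$ and $\mu_m=b_m+mb_1$, we obtain
$$\Sigma^2=\lambda\Bigl(\sum_{k\le m}t_kb_k^2+2m\,t_mb_1b_m\Bigr).\tag{14}$$

*Leaves.* The functional $X_N-dN$ has toll $(\xi_1,\dots,\xi_{m-1},1,0,0,\dots)$, with $\xi_1=-d$. Its $t$-weighted sum is $d/\lambda-dP'(1)=0$. So (14) gives the stated variance.

*Space.* In every tree, the number of terminal subtrees is $1$ plus $m-1$ times the number of nonterminal ones. Hence $X_N-dN+\frac1{m-1}$ is the additive functional with toll $\bigl(\xi_k+\frac1{m-1}\bigr)\mathbf 1_{k<m}$. Its $t$-weighted sum is zero, because $\sum_{k<m}t_k\xi_k=-\sum_{k\ge m}t_k=-1/m$. So (14) gives
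$$\Sigma^2=\lambda\sum_{k<m}t_k\Bigl(\xi_k+\frac1{m-1}\Bigr)^2=\lambda\Bigl(\Delta-\frac1{m(m-1)}\Bigr).$$

*Positivity.* By (13), $\Sigma=0$ would force every $v_k$ to vanish, and hence every $X_N$ to be constant. But in a tree with $m+1$ keys, the two keys outside the root may lie in one subtree or in two. These choices give different numbers of leaves and, for $m\ge3$, different numbers of nodes. ∎

## References

[ADN] R. Abraham, J.-F. Delmas and M. Nassif, *Global regime for general additive functionals of conditioned Bienaymé–Galton–Watson trees*, arXiv:2009.08185.

[B] P. Billingsley, *Probability and Measure*, 3rd ed., Wiley, 1995.

[CES] S. Caracciolo, V. Erba and A. Sportiello, *The $p$-Airy distribution*, arXiv:2010.14468.

[DDS] J.-F. Delmas, J.-S. Dhersin and M. Sciauveau, *Cost functionals for large (uniform and simply generated) random trees*, Electron. J. Probab. 23 (2018), no. 87.

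[FFK] J. A. Fill, P. Flajolet and N. Kapur, *Singularity analysis, Hadamard products, and tree recurrences*, J. Comput. Appl. Math. 174 (2005), 271–313.

[FJ] J. A. Fill and S. Janson, *The sum of powers of subtree sizes for conditioned Galton–Watson trees*, arXiv:2104.02715.

[FJW] J. A. Fill, S. Janson and S. Wagner, *Conditioned Galton–Watson trees: the shape functional, and more on the sum of powers of subtree sizes and its mean*, arXiv:2212.10871.

[FK04] J. A. Fill and N. Kapur, *Limiting distributions for additive functionals on Catalan trees*, Theoret. Comput. Sci. 326 (2004), 69–102.

[FK05] J. A. Fill and N. Kapur, *A repertoire for additive functionals of uniformly distributed $m$-ary search trees*, arXiv:math/0502422. Extended abstract in DMTCS Proc. AD (2005), 105–114.

[HH] P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.

[HM] B. Haas and G. Miermont, *Scaling limits of Markov branching trees with applications to Galton–Watson and random unordered trees*, arXiv:1003.3632.

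[J] S. Janson, *Maximal clades in random binary search trees*, arXiv:1408.6337, Section 5.

[R] U. Rösler, *A limit theorem for "Quicksort"*, RAIRO Inform. Théor. Appl. 25 (1991), 85–100.
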